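\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Lin}{\ell_{\mathrm{in}}}
\newcommand{\Lout}{\ell_{\mathrm{out}}}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Erd\H{o}s--Herzog--Piranian conjecture in high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ range over the monic polynomials of degree $n$. Erd\H{o}s, Herzog, and Piranian conjectured that the curve $|p(z)|=1$ is longest for $p(z)=z^n-1$. Tao proved this for large $n$, and Zhang later proved it for all $n$. We give a short proof of Tao's theorem, including the case of equality, from the divergence theorem and P\'olya's area inequality. It also shows that the loss of length is at least proportional to the dispersion of the critical points.
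\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conjecture}

For a monic polynomial $p$ of degree $n\ge1$, write
$$ E=E(p)\coloneqq\{z\in\C:|p(z)|<1\},\qquad \Gamma=\Gamma(p)\coloneqq\{z\in\C:|p(z)|=1\},$$
and let $\ell(\Gamma)$ be the length of the lemniscate $\Gamma$. Put $p_0(z)\coloneqq z^n-1$. The following is part of \cite[Problem 12]{EHP}.

\begin{conjecture}[Erd\H{o}s--Herzog--Piranian]
Every monic $p$ of degree $n$ satisfies $\ell(\Gamma(p))\le\ell(\Gamma(p_0))$.
\end{conjecture}

The conjectured maximum is
\begin{equation}\label{L0}
\ell(\Gamma(p_0))=\int_{|w|=1}|w-1|^{\frac1n-1}\,|dw|=2^{1/n}B\Big(\frac12,\frac1{2n}\Big)=2n+4\log2+O\Big(\frac1n\Big).
\end{equation}
Table \ref{history} lists some of the earlier results; fuller accounts are in \cite{tao,zhang}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Bound for $\ell(\Gamma(p))$ & Range & Source\\
\hline
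$4\pi n$ & all $p$ & Dolzhenko \cite{dolzhenko}\\
$2\pi n$ & all $p$ & Danchenko \cite{danchenko}\\
$2n+O(n^{7/8})$ & all $p$ & Fryntov--Nazarov \cite{FN}\\
\hline
$\ell(\Gamma(p_0))$ & $n=2$ & Eremenko--Hayman \cite{EH}\\
$\ell(\Gamma(p_0))$ & $p(z)=z^n+v$ & Wang--Peng \cite{WP}\\
$\ell(\Gamma(p_0))$ & $p$ near $p_0$ & Fryntov--Nazarov \cite{FN}\\
$\ell(\Gamma(p_0))$ & $n$ large & Tao \cite{tao}\\
$\ell(\Gamma(p_0))$ & all $p$ & Zhang \cite{zhang}\\
\hline
\end{tabular}
\smallskip
\caption{Selected upper bounds.}\label{history}
\end{table}

Both existing proofs in high degree start from a maximizer whose critical values lie on the unit circle, which Eremenko and Hayman \cite{EH} obtained by quasiconformal deformation. Tao \cite{tao} proves four successively sharper bounds, each of which constrains the maximizer enough to prove the next. Zhang \cite{zhang} moves the critical values by M\"obius maps until the circle becomes a line, estimates the deficit in Crofton's formula for that line, and transfers the estimate back to the circle. His proof also uses the local theorem of \cite{FN}, a second variation for the case of equality, and computer assistance in a finite range of degrees.

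\subsection{Main results}

We reprove the main theorem of \cite{tao}.

\begin{theorem}[Tao]\label{main}
For monic $p$ of degree $n$, the following hold.
\begin{itemize}
\item[(i)] $\ell(\Gamma(p))\le 2n+O(\sqrt n)$.
\item[(ii)] $\ell(\Gamma(p))\le 2n+O(1)$.
\item[(iii)] $\ell(\Gamma(p))\le 2n+4\log2+o(1)$ as $n\to\infty$.
\item[(iv)] For all large $n$ one has $\ell(\Gamma(p))\le\ell(\Gamma(p_0))$, with equality exactly when $p(z)=(z-z_0)^n-e^{i\theta}$ with $z_0\in\C$ and $\theta$ real.
\end{itemize}
\end{theorem}

From now on $n\ge2$ and $m\coloneqq n-1$. Let $\zeta_1,\dots,\zeta_m$ be the zeros of $p'$, with multiplicity. Their \emph{truncated dispersion} is
\begin{equation}\label{Delta}
\Delta=\Delta(p)\coloneqq\min_{c\in\C}\sum_{j=1}^m\min(|\zeta_j-c|,1).
\end{equation}
It vanishes exactly when $p(z)=(z-z_0)^n+v$ for some $z_0,v\in\C$. All four parts of Theorem \ref{main} will follow from one inequality, which is a rigorous form of \cite[Heuristic 1.1(i)]{tao}.

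\begin{theorem}[Stability]\label{stable}
There is an absolute constant $n_0$ such that every monic $p$ of degree $n\ge n_0$ satisfies
$$\ell(\Gamma(p))\le\ell(\Gamma(p_0))-\frac{\Delta(p)}{300}.$$
\end{theorem}

The constant $n_0$ is effective but large. We do not recover the small degrees treated in \cite{zhang}.

\subsection{Methods of proof}

We work with an arbitrary $p$, so no information about maximizers is needed. Given a parameter $0<R\le1$, put
$$ T\coloneqq nR^m,\qquad G\coloneqq\{z:|p'(z)|<T\}.$$
For $p=p_0$ the set $G$ is the disk $|z|<R$. We split $\ell(\Gamma)=\Lin+\Lout$, where
$$\Lin\coloneqq\int_\Gamma\Big(1-\frac{|p'|}T\Big)_+ds,\qquad \Lout\coloneqq\int_\Gamma\min\Big(1,\frac{|p'|}T\Big)\,ds .$$
To estimate the inner part, let $a_j(z)\coloneqq1/(z-\zeta_j)$ and
$$\psi\coloneqq\frac{p''}{p'}=\sum_ja_j,\qquad S\coloneqq\sum_j|a_j|,\qquad V\coloneqq\sum_j\Big|a_j-\frac\psi m\Big|^2=\frac1{2m}\sum_{j,k}|a_j-a_k|^2.$$

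\begin{proposition}[Stokes estimate]\label{stokes}
One has
$$\Lin\le\Big(\frac12-\frac1\pi\Big)\int_GS\,dA+\Big(\frac2\pi-\frac12\Big)\int_G|\psi|\,dA+O\Big(\int_G\frac VS\,dA+T\Big).$$
\end{proposition}

The two coefficients are positive and add up to $1/\pi$. P\'olya's inequality and the defect in $|\psi|\le S$ then bound the main terms by $2mR$ minus a multiple of $\Delta$, whereas $\Lin\ge2mR$ for $p_0$. The integral of $V/S$ is $o(\Delta)$, and we may choose $T=o(\Delta)$. The outer part is compared directly with that of a polynomial $z^n+v$, again with error $o(\Delta)$.

Several ideas here come from earlier work. Fryntov and Nazarov \cite{FN} introduced the use of Stokes' theorem with the field $p\overline{p'}/|p'|$, its combination with P\'olya's inequality, and the averaging of a phase that produces the factor $1/\pi$. From Tao \cite{tao} we take the integration by parts against a periodic antiderivative, the detection of $\ell^1$ dispersion through pairwise defects in the triangle inequality, and the comparison of $p(z)-p(0)$ with $zp'(z)/n$.

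Three changes make the argument short. First, we cut off along level sets of $|p'|$, which creates no boundary terms. Second, we integrate by parts with the weight $1/S$, so that the error is governed by $V$, which vanishes for $p_0$. Third, a one-sided inequality (Lemma \ref{segment}) replaces asymptotic formulae for $p$ and the counting of zeros. Every error is then $o(\Delta)$ at the first attempt, and no iteration is needed.

\subsection{Organization of the paper}

Section \ref{notation} lists the standard facts we use, and Section \ref{arclength} treats the polynomials $z^n+v$. Section \ref{pointwise} contains pointwise bounds for $p$. Section \ref{defect-sec} estimates the integrals in Proposition \ref{stokes}, which is proved in Section \ref{stokes-sec}. Section \ref{final} proves the two theorems.

\section{Notation and standard facts}\label{notation}

\subsection{Notation}

Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$ with $C$ absolute. We write $\T$ for the unit circle, $ds$ for arclength, $dA$ for area measure, and $x_+\coloneqq\max(x,0)$.

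Put $\tr z\coloneqq\min(|z|,1)$; this function is subadditive. After a translation we assume that the minimum in \eqref{Delta} is attained at $c=0$. We set
$$ d_j\coloneqq\tr{\zeta_j},\qquad \delta\coloneqq\frac\Delta m=\frac1m\sum_jd_j,\qquad r(z)\coloneqq\Big|\frac{p'(z)}n\Big|^{1/m}=\prod_j|z-\zeta_j|^{1/m}.$$
Thus $G=\{r<R\}$.

\subsection{Area}

P\'olya's inequality \cite[Theorems 5.2.5 and 5.3.5]{ransford} says that if $q$ is monic of degree $k\ge1$, then $\{|q|<t^k\}$ has area at most $\pi t^2$. Hence
\begin{equation}\label{polya}
|E|\le\pi,\qquad|G|\le\pi R^2 .
\end{equation}
If $f\ge0$ is non-increasing and $|\Omega|\le\pi t^2$, then comparison of $\Omega$ with the disk of radius $t$ about $\zeta$ gives
\begin{equation}\label{rearr}
\int_\Omega f(|z-\zeta|)\,dA(z)\le2\pi\int_0^tf(\rho)\rho\,d\rho .
\end{equation}
Since $p$ has degree $n$ and $p'$ has degree $m$, changes of variables give
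\begin{equation}\label{cov}
\int_E|p'|^2\,dA=\pi n,\qquad\int_\C g(|p'|)|\psi|^2\,dA=2\pi m\int_0^\infty g(t)\,\frac{dt}t
\end{equation}
for measurable $g\ge0$.

\subsection{Vector fields}

We regard complex functions $X$ as vector fields, so that $\div X=2\Re\partial X$ with $\partial=\frac12(\partial_x-i\partial_y)$. We apply the divergence theorem on sets $\{|q|<t\}$, with $q$ a non-constant polynomial. Our fields are bounded, are locally Lipschitz outside a finite set, and have integrable divergence. The theorem holds for them, as one sees by removing small disks about the exceptional points.

Away from the critical points, put $u\coloneqq\overline{p'}/|p'|$. Then
\begin{equation}\label{u}
2\partial u=-\psi u,
\end{equation}
and the outward unit normal to $E$ along $\Gamma$ is $pu$.

\section{Arclength formulae}\label{arclength}

For $v\in\C$ and $0\le R\le 1$ define
$$J_R(v)\coloneqq\int_\T\max(|w-v|^{1/n},R)^{-m}\,|dw|.$$
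The map $p$ covers $\T$ exactly $n$ times, and $|dp|=nr^m\,ds$. So for any monic $p$,
\begin{equation}\label{compare}
\Lout=\frac1n\int_\Gamma\max(r,R)^{-m}\,|dp|,\qquad J_R(v)=\frac1n\int_\Gamma\max(|p-v|^{1/n},R)^{-m}\,|dp| .
\end{equation}
If $p(z)=z^n+v$, then $r=|p-v|^{1/n}$, and therefore $\Lout=J_R(v)$ and $\ell(\Gamma)=J_0(v)$. Part (i) of the next lemma is the case of the conjecture settled in \cite{WP}.

\begin{lemma}[The polynomials $z^n+v$]\label{model}
Let $v\in\C$.
\begin{itemize}
\item[(i)] $J_0(v)\le\ell(\Gamma(p_0))$, with equality exactly when $|v|=1$.
\item[(ii)] If $0<R^n\le1/2$, then $2mR+J_R(v)\le\ell(\Gamma(p_0))+O(T)$. In particular, $J_R(v)\ll n$.
\end{itemize}
\end{lemma}

\begin{proof}
By rotation we may take $v=t\ge0$. On $\T$ we have $|w-t|^2=t|w-1|^2+(1-t)^2$. Hence
$$J_R(t)\le t^{-1/2}J_R(1)\quad(0<t\le1),\qquad J_R(t)\le J_R(1)\quad(t>1),$$
and the second inequality is strict when $R=0$. If $t<1$ and $t\le1-R^n$, then $|w-t|^{1/n}\ge R$ on $\T$, and Parseval's identity gives
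$$J_R(t)=2\pi\sum_{k\ge0}\binom{-m/2n}{k}^2t^{2k},$$
which is strictly increasing in $t$. For $R=0$ these facts prove (i). For $0<R^n\le1/2$ they show that, for every $t$,
$$J_R(t)\le(1-R^n)^{-1/2}J_R(1)\le J_R(1)+O(T),$$
because $J_R(1)\le J_0(1)\ll n$ and $nR^n\le T$.

Finally, $\Gamma(p_0)$ meets each circle $|z|=\rho$ with $0<\rho<1$ in $2n$ points. So the inner part for $p_0$ is at least $2n\int_0^R(1-(\rho/R)^m)\,d\rho=2mR$. Thus $2mR+J_R(1)\le\ell(\Gamma(p_0))$, and (ii) follows.
\end{proof}

\section{Pointwise bounds}\label{pointwise}

In view of \eqref{compare}, we want to bound $|p-v|$ by slightly more than $r^n$. Away from the critical points, put
$$\sigma\coloneqq\frac1m\sum_j|\zeta_j||a_j|,\qquad\sigma_*\coloneqq\frac1m\sum_jd_j(1+|a_j|).$$

\begin{lemma}[Integration along a segment]\label{segment}
Let $z$ be a non-critical point.
\begin{itemize}
\item[(i)] If $\sigma(z)<1$, then $|p(z)-p(0)|\le\dfrac{1+\sigma(z)}{1-\sigma(z)}\,r(z)^n$.
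\item[(ii)] If $r(z)\le2$ and $\sigma_*(z)\le1/2$, then $\sigma(z)\ll\sigma_*(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le t\le1$ we have
$$|tz-\zeta_j|\le|z-\zeta_j|\big(t+(1-t)|\zeta_j||a_j|\big),\qquad|z|\le|z-\zeta_j|\big(1+|\zeta_j||a_j|\big).$$
Multiplying over $j$ and applying the arithmetic-geometric mean inequality, we get
$$|p'(tz)|\le nr^m(t+(1-t)\sigma)^m,\qquad|z|\le r(1+\sigma),$$
where $r$ and $\sigma$ are evaluated at $z$. Now (i) follows from $p(z)-p(0)=z\int_0^1p'(tz)\,dt$ and
$$\int_0^1(t+(1-t)\sigma)^m\,dt=\frac{1-\sigma^n}{n(1-\sigma)}.$$

For (ii) we first bound $|z|$, and we may suppose $|z|\ge1$. If $|\zeta_j|\le1$, then $|z||a_j|\le1+d_j|a_j|\le e^{d_j|a_j|}$. There are at most $m\delta\le m\sigma_*\le m/2$ other indices, and for these $|z||a_j|\le|z|e^{d_j|a_j|}$. Taking the geometric mean gives $|z|/r\le|z|^{1/2}e^{1/2}$, so $|z|\le4e$. Now $|\zeta_j||a_j|$ equals $d_j|a_j|$ if $|\zeta_j|\le1$, and is at most $1+|z||a_j|\ll d_j(1+|a_j|)$ otherwise. Averaging over $j$ proves (ii).
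\end{proof}

When $\Delta$ is very small we use a second order bound instead.

\begin{lemma}[Very small dispersion]\label{tiny}
Let $n$ be large, $0<\Delta\le n^{-4}$ and $R=\Delta^{1/8}$. Then there is $v\in\C$ such that, for all $z\in\C$,
$$|p(z)-v|\le\big(1+O(\Delta/n^2)\big)\max(r(z),R)^n .$$
\end{lemma}

\begin{proof}
As $\Delta<1$, we have $\sum_j|\zeta_j|=\Delta$. For this proof only, move the origin to the mean of the $\zeta_j$, and put $v\coloneqq p(0)$. Then $\sum_j\zeta_j=0$ and $\sum_j|\zeta_j|\le2\Delta$, so
$$\frac{p'(z)}{nz^m}=1+\sum_{k=2}^mc_kz^{-k},\qquad\frac{p(z)-v}{z^n}=1+\sum_{k=2}^m\frac n{n-k}c_kz^{-k},\qquad|c_k|\le(2\Delta)^k .$$
For $|z|\ge R/2$, both expressions are $1+O(n\Delta^2/R^2)=1+O(\Delta/n^2)$, which gives the claim there. For $|z|\le R/2$, the maximum principle then gives $|p(z)-v|\le2(R/2)^n\le R^n$.
\end{proof}

\section{The defect and the variance}\label{defect-sec}

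The first lemma is a variant of the defect estimates in \cite[\S7]{tao}. It uses nothing about $G$ except its area.

\begin{lemma}[Defect]\label{defect}
One has
$$\int_GS\,dA\le2\pi mR,\qquad\int_G|\psi|\,dA\le2\pi mR-\frac\pi{64m}\sum_{j,k}\min(|\zeta_j-\zeta_k|,R).$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{polya} and \eqref{rearr}. For the second, we have $\psi=\frac1{2m}\sum_{j,k}(a_j+a_k)$, so it suffices to show that
\begin{equation}\label{pair}
\int_G|a_j+a_k|\,dA\le4\pi R-\frac{\pi t}{32},\qquad t\coloneqq\min(|\zeta_j-\zeta_k|,R).
\end{equation}
By the triangle inequality, the function
$$H\coloneqq(|a_j|-1/R)_++(|a_k|-1/R)_+-(|a_j+a_k|-2/R)_+$$
is non-negative. Its first two terms each have integral $\pi R$ over $\C$. Using \eqref{polya}, we obtain
$$\int_G|a_j+a_k|\,dA\le\frac{2|G|}R+\int_\C(|a_j+a_k|-2/R)_+\,dA\le4\pi R-\int_\C H\,dA .$$

Suppose $t>0$. Let $U$ be the open disk having as a diameter the segment of length $t/2$ that starts at $\zeta_j$ and points towards $\zeta_k$. It lies in the disk with diameter $[\zeta_j,\zeta_k]$. So on $U$ we have $\Re(a_j\overline{a_k})\le0$ and $|a_k|\ge1/|\zeta_j-\zeta_k|$. On $U$ we also have $|a_j|\ge2/t\ge\max(|a_k|,2/R)$. Hence
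$$|a_j+a_k|\le(|a_j|^2+|a_k|^2)^{1/2}\le|a_j|+\tfrac12|a_k|,$$
and therefore $H\ge\max(|a_k|,1/R)-\frac12|a_k|\ge\frac1{2t}$ on $U$. Since $|U|=\pi t^2/16$, this proves \eqref{pair}.
\end{proof}

\begin{lemma}[Variance]\label{variance}
If $\Delta>0$, then $\displaystyle\int_G\frac VS\,dA\ll\frac{\Delta\log n}n$.
\end{lemma}

\begin{proof}
Let $z\in G$. The arithmetic-geometric mean inequality gives $S\ge m/r\ge m$. Since $\sum_j\tr{z-\zeta_j}\le m(\tr z+\delta)$, the Cauchy--Schwarz inequality then gives
$$\frac m{\tr z+\delta}\le\sum_j\frac1{\tr{z-\zeta_j}}\le S+m\le2S .$$
Fix $j,k$, and put $\eta\coloneqq d_j+d_k+\delta$ and $\rho\coloneqq\min(|z-\zeta_j|,|z-\zeta_k|)$. Then $\tr z+\delta\le\rho+\eta$, so $S\gg m/(\rho+\eta)$. Also $S\ge1/\rho$ and $|a_j-a_k|\le\min(2/\rho,|\zeta_j-\zeta_k|/\rho^2)$. Therefore
$$\frac{|a_j-a_k|^2}S\ll f(\rho)\coloneqq\min\Big(1,\frac{|\zeta_j-\zeta_k|}\rho\Big)^2\min\Big(\frac1\rho,\frac{\rho+\eta}{m\rho^2}\Big).$$
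The function $f$ is non-increasing, and $f(\rho)\le f(|z-\zeta_j|)+f(|z-\zeta_k|)$. For $\rho\le1$ its first factor is at most $\min(1,\eta/\rho)^2$, because $\tr{\zeta_j-\zeta_k}\le\eta$. By \eqref{polya} and \eqref{rearr},
$$\int_G\frac{|a_j-a_k|^2}S\,dA\ll\int_0^1f(\rho)\rho\,d\rho\ll\int_0^{\eta/m}d\rho+\int_{\eta/m}^\eta\frac{\eta\,d\rho}{m\rho}+\int_\eta^\infty\frac{\eta^2\,d\rho}{m\rho^2}\ll\frac{\eta\log n}n .$$
The sum of $\eta$ over all pairs $j,k$ is $3m\Delta$, so the claim follows from the formula for $V$.
\end{proof}

\section{Applications of Stokes' theorem}\label{stokes-sec}

We begin with a weighted form of the estimate in \cite[\S8]{FN}.

\begin{lemma}[Crude bound]\label{crude}
If $f\ge0$ is Lipschitz on $\overline E$, then
$$\int_\Gamma f\,ds\le\int_E\big(|\nabla f|+2f|p'|+f|\psi|\big)\,dA .$$
In particular, $\ell(\Gamma)\le2\pi\sqrt n+2\pi m$.
\end{lemma}

\begin{proof}
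Apply the divergence theorem to $fpu$ on $E$. By \eqref{u} we have $\div(pu)=2|p'|-\Re(p\psi u)$, and $|pu|\le1$ on $E$. For the last claim take $f=1$, and use \eqref{polya}--\eqref{cov} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stokes}]
Put $\hat p\coloneqq p/\max(1,|p|)$ and $h\coloneqq|\hat p|=\min(|p|,1)$. Both have gradient $O(|p'|)$. Away from the zeros of $pp'p''$, define the phase
$$\Theta\coloneqq\arg p+\arg\psi-\arg p'\pmod{2\pi}.$$

\emph{Step 1: from length to area.} Consider the field
$$X\coloneqq\Big(1-\frac{|p'|}T\Big)_+\hat p\,u .$$
It vanishes outside $G$, and its normal component on $\Gamma$ is $(1-|p'|/T)_+$. Hence $\int_E\div X\,dA=\Lin$ and $\int_\C\div X\,dA=0$, so that $\Lin\le\frac12\int_G|\div X|\,dA$. On $G$ we have $X=\hat p\,(u-\overline{p'}/T)$, and $\partial\overline{p'}=0$. So \eqref{u} gives
$$\div X=-\Re(\hat p\psi u)+O(|p'|)=-h|\psi|\cos\Theta+O(|p'|).$$
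Since $\int_G|p'|\,dA\le\pi T$, we conclude that
\begin{equation}\label{step1}
\Lin\le\frac12\int_Gh|\psi||\cos\Theta|\,dA+O(T).
\end{equation}

\emph{Step 2: averaging the phase.} The function $\frac12|\cos x|-\frac1\pi$ has mean zero, so it has a periodic antiderivative $F$. The field $i\overline\psi$ is divergence-free away from the critical points. Let $D$ denote differentiation along this field, so that $Dg=i\overline\psi g'$ for holomorphic $g$. Then $D\log p'=i|\psi|^2$, that is,
$$D|p'|=0,\qquad D\arg p'=|\psi|^2 .$$
Put $\mu\coloneqq\psi/m$. We have $\psi'=-\sum_ja_j^2=-\psi^2/m-\sum_j(a_j-\mu)^2$, and hence $D\arg\psi=-|\psi|^2/m+O(V)$. Therefore
$$D\Theta=-\frac nm|\psi|^2+O\Big(V+\frac{|\psi||p'|}{|p|}\Big).$$
Next, $\Re(i\overline\psi\mu)=0$ and $\sum_j(a_j-\mu)=0$, so
$$DS=-\sum_j|a_j|\Re(i\overline\psi a_j)=-\sum_j(|a_j|-|\mu|)\Re\big(i\overline\psi(a_j-\mu)\big)=O(V|\psi|).$$
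Also $Dh=O(|\psi||p'|)$. Now consider the bounded field
$$Y\coloneqq\frac{hF(\Theta)}S\,i\overline\psi .$$
Using $|\psi|\le S$ and $h\le\min(|p|,1)$, we find that
$$\div Y=D\Big(\frac{hF(\Theta)}S\Big)=-\frac nm\,hF'(\Theta)\frac{|\psi|^2}S+O\Big(\frac VS+|p'|\Big).$$
This is integrable on $G$, since $V\le S^2$. As $D|p'|=0$, the field $Y$ is tangent to $\partial G$, so $\int_G\div Y\,dA=0$. Thus
\begin{equation}\label{step2}
\int_GhF'(\Theta)\frac{|\psi|^2}S\,dA\ll\int_G\frac VS\,dA+T .
\end{equation}

\emph{Step 3: a tangent line.} Let $x\coloneqq|\psi|/S\in[0,1]$. Then
$$\frac{|\cos\Theta|}2\,x\le\frac{|\cos\Theta|}2\,x^2+\frac{x-x^2}2=F'(\Theta)x^2+\Big(\frac{x^2}\pi+\frac{x-x^2}2\Big).$$
The last bracket is concave in $x$, so it lies below its tangent line at $x=1$. Multiplying by $hS$ and using $0\le h\le1$, we get
$$\frac12h|\psi||\cos\Theta|\le hF'(\Theta)\frac{|\psi|^2}S+\Big(\frac12-\frac1\pi\Big)S+\Big(\frac2\pi-\frac12\Big)|\psi| .$$
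Insert this into \eqref{step1} and apply \eqref{step2}.
\end{proof}

\section{The final estimate}\label{final}

Let $n$ be large and $\Delta>0$. We choose
$$R\coloneqq\begin{cases}\Delta^{1/8}&\text{if }\Delta\le n^{-4},\\ n^{-6/m}&\text{if }\Delta>n^{-4}.\end{cases}$$
In the first case $T\le n\Delta^2$ and all $|\zeta_j-\zeta_k|\le\Delta\le R$. In the second case $T=n^{-5}$ and $R\ge1/2$. So in both cases
\begin{equation}\label{choice}
R^n\le\frac12,\qquad T\le\frac\Delta n,\qquad\min(|\zeta_j-\zeta_k|,R)\ge\frac12\tr{\zeta_j-\zeta_k}.
\end{equation}

\begin{proposition}[Inner part]\label{inner}
One has $\displaystyle\Lin\le2mR-\frac{4-\pi}{256}\Delta+O\Big(\frac{\Delta\log n}n\Big)$.
\end{proposition}

\begin{proof}
By \eqref{Delta}, $\sum_j\tr{\zeta_j-\zeta_k}\ge\Delta$ for each $k$. So Lemma \ref{defect} and \eqref{choice} give $\int_G|\psi|\,dA\le2\pi mR-\pi\Delta/128$ and $\int_GS\,dA\le2\pi mR$. Insert these bounds, Lemma \ref{variance} and \eqref{choice} into Proposition \ref{stokes}.
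\end{proof}

\begin{proposition}[Outer part]\label{outer}
There is $v\in\C$ such that $\displaystyle\Lout\le J_R(v)+O\Big(\frac{\Delta\log n}{\sqrt n}\Big)$.
\end{proposition}

\begin{proof}
If $\Delta\le n^{-4}$, then Lemma \ref{tiny} and \eqref{compare} give $\Lout\le(1+O(\Delta/n^2))J_R(v)$. This suffices, because $J_R(v)\ll n$.

Now suppose $\Delta>n^{-4}$, and take $v\coloneqq p(0)$. Lemma \ref{segment}(i) implies that
$$\max(|p-v|^{1/n},R)^{-m}\ge(1-2\sigma)_+\max(r,R)^{-m}$$
away from the critical points. So by \eqref{compare},
\begin{equation}\label{error}
\Lout-J_R(v)\le\int_\Gamma\min(1,2\sigma)\min(1,|p'|/T)\,ds .
\end{equation}
The part of $\Gamma$ where $|p'|>n^6$ has length at most $n^{-6}\int_\Gamma|dp|=2\pi n^{-5}\ll\Delta/n$. On the rest of $\Gamma$ we have $r\le2$, and we bound the integrand there using the Lipschitz functions
$$b_j\coloneqq\min(|a_j|,n^6),\qquad\varphi\coloneqq\frac1m\sum_j(d_j+\delta)(1+b_j),\qquad\chi\coloneqq\min\Big(\frac{|p'|}T,\,1,\,\frac{n^6}{|p'|}\Big).$$
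If $|a_j|>n^6$ for some $j$, then $\varphi\ge\delta n^6/m\ge1$. Otherwise $\varphi\ge\sigma_*$. In either case, Lemma \ref{segment}(ii) shows that $\min(1,2\sigma)\ll\varphi$ wherever $r\le2$. Hence \eqref{error} gives
$$\Lout-J_R(v)\le O\Big(\int_\Gamma\varphi\chi\,ds+\frac\Delta n\Big).$$

We have $\chi\le1$ and $|\nabla\chi|\le\chi|\psi|$ almost everywhere. Lemma \ref{crude} and the Cauchy--Schwarz inequality therefore yield
$$\int_\Gamma\varphi\chi\,ds\ll\|\nabla\varphi\|_{L^1(E)}+\|\varphi\|_{L^2(E)}\big(\|p'\|_{L^2(E)}+\|\chi\psi\|_{L^2(\C)}\big).$$
By \eqref{cov}, $\|p'\|_{L^2(E)}^2=\pi n$ and $\|\chi\psi\|_{L^2(\C)}^2=2\pi m(1+\log(n^6/T))\ll n\log n$. By \eqref{polya} and \eqref{rearr}, $\int_Eb_j^2\,dA\ll\log n$. Moreover $|\nabla b_j|\le b_j^2$ almost everywhere, and $\frac1m\sum_j(d_j+\delta)=2\delta$. The triangle inequality now gives
$$\|\nabla\varphi\|_{L^1(E)}\ll\delta\log n,\qquad\|\varphi\|_{L^2(E)}\ll\delta\sqrt{\log n}.$$
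Thus $\int_\Gamma\varphi\chi\,ds\ll\delta\sqrt n\log n\ll\Delta n^{-1/2}\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
If $\Delta=0$, the claim is Lemma \ref{model}(i). If $\Delta>0$, add Propositions \ref{inner} and \ref{outer}, and apply Lemma \ref{model}(ii) with \eqref{choice}. This gives
$$\ell(\Gamma(p))\le\ell(\Gamma(p_0))-\Big(\frac{4-\pi}{256}-O\Big(\frac{\log n}{\sqrt n}\Big)\Big)\Delta .$$
Since $(4-\pi)/256>1/300$, the claim follows for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\ge n_0$. Theorem \ref{stable} gives the inequality in (iv), and shows that equality forces $\Delta=0$, that is, $p(z)=(z-z_0)^n+v$. By Lemma \ref{model}(i), such a polynomial gives equality exactly when $|v|=1$. This proves (iv), and (iii) follows from \eqref{L0}.

Parts (i) and (ii) follow in the same way for $n\ge n_0$. For $n<n_0$ the length is $O(1)$: this is Lemma \ref{crude} when $n\ge2$, and $\Gamma$ is a unit circle when $n=1$.
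\end{proof}

\begin{thebibliography}{9}

\bibitem{danchenko} V. I. Danchenko, \emph{The lengths of lemniscates. Variations of rational functions}, Sb. Math. \textbf{198} (2007), 1111--1117.

\bibitem{dolzhenko} E. P. Dolzhenko, \emph{Some metric properties of algebraic hypersurfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 241--252.

\bibitem{EHP} P. Erd\H{o}s, F. Herzog, and G. Piranian, \emph{Metric properties of polynomials}, J. Analyse Math. \textbf{6} (1958), 125--148.

\bibitem{EH} A. Eremenko and W. Hayman, \emph{On the length of lemniscates}, Michigan Math. J. \textbf{46} (1999), 409--415.

\bibitem{FN} A. Fryntov and F. Nazarov, \emph{New estimates for the length of the Erd\H{o}s--Herzog--Piranian lemniscate}, in Linear and Complex Analysis, Amer. Math. Soc., 2009; arXiv:0808.0717.

\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex Plane}, London Math. Soc. Student Texts 28, Cambridge University Press, 1995.

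\bibitem{tao} T. Tao, \emph{The maximal length of the Erd\H{o}s--Herzog--Piranian lemniscate in high degree}, arXiv:2512.12455 (2025).

\bibitem{WP} C. Wang and L. Peng, \emph{The arc length of the lemniscate $|w^n+c|=1$}, Rocky Mountain J. Math. \textbf{36} (2006), 337--347.

\bibitem{zhang} T. Zhang, \emph{A proof of the Erd\H{o}s--Herzog--Piranian lemniscate conjecture}, arXiv:2611.12830 (2026).

\end{thebibliography}

\end{document}
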